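\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}

\title{A counterexample and a sharp condition for the invariance principle for the Fourier transform of a stationary process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Peligrad and Wu, the discrete Fourier transform of a regular stationary sequence is asymptotically normal at almost every frequency. We show that the corresponding invariance principle can fail at almost every frequency, and so can the law of the iterated logarithm. The counterexample is a L\'evy driven continuous time moving average whose values at the integers are uncorrelated. We also determine the exact size of the failure. The maximal partial sum is always $o(\sqrt n\log\log n)$, and this cannot be improved. The invariance principle holds when the martingale projections are square summable with weight $(\log\log k)^2$, and no weight of smaller order suffices. Counterexamples among linear processes and among binary sequences are derived from the same construction.
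\end{abstract}

\section{Introduction}

A central limit theorem describes a sum at a single instant, while sequential and change point procedures depend on the whole path of partial sums. For independent and identically distributed (i.i.d.) summands, control of the path needs no further assumption. Under dependence it may, and one would like to know how much more is needed. We answer this for the discrete Fourier transform, whose central limit theorem holds with almost no restriction on the dependence.

To fix the setting, let $T$ be an invertible, ergodic, measure preserving map of a separable probability space, and let $\cF_t=T^{-t}\cF_0$, $t\in\bZ$, be an increasing family of $\sigma$-fields. A real sequence $X_t=X_0\circ T^t$ is called {\it regular} if $X_0$ is square integrable and $\cF_0$-measurable and $E(X_0\,|\,\bigcap_t\cF_t)=0$. Every centred square integrable function of the present and past of an i.i.d.\ sequence is regular. For a frequency $\theta\in\bT=[0,2\pi)$ put
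\begin{equation}
S_n(\theta)=\sum_{t=1}^nX_te^{it\theta},\qquad S_n^*(\theta)=\max_{1\le k\le n}|S_k(\theta)|.
\end{equation}
Extending a result of Wu~\cite{Wu}, Peligrad and Wu~\cite{PW} proved that for every regular sequence and almost every $\theta$, the limit $g(\theta)=\lim_n n^{-1}E|S_n(\theta)|^2$ exists and $n^{-1/2}S_n(\theta)$ is asymptotically complex normal with variance $g(\theta)$. We say that the {\it invariance principle holds at $\theta$} if
\begin{equation}\label{eq-IP}
\big(n^{-1/2}S_{\lfloor nv\rfloor}(\theta)\big)_{v\in[0,1]}\stackrel{d}{\to}\sqrt{g(\theta)/2}\,(B_1+iB_2)\quad\mbox{in }D([0,1],\bC),
\end{equation}
where $B_1,B_2$ are independent standard Brownian motions. In~\cite{PW} this is obtained only after averaging over the frequency, that is, with $\theta$ drawn uniformly and independently of $X$. The question remains whether \eqref{eq-IP} holds at almost every {\it fixed} frequency for all regular sequences. To the best of our knowledge it has not been decided.

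The closest earlier work is that of Barrera~\cite{Barrera18}. He proved quenched invariance principles for averaged frequencies, and for fixed frequencies under rotated forms of the conditions of Hannan and of Maxwell and Woodroofe. Quenched central limit theorems are due to Barrera and Peligrad~\cite{BP}. The negative results in~\cite{Barrera15,Barrera18} show that the quenched theorems need a random centring; they concern conditional laws and do not contradict \eqref{eq-IP}. Cuny, Merlev\`ede and Peligrad~\cite{CMP} proved the law of the iterated logarithm at almost every frequency under projective conditions with logarithmic weights. Neighbouring problems point in both directions. At the single frequency $0$ the central limit theorem does not imply the invariance principle (Wu and Woodroofe~\cite{WW}), whereas a functional Breuer--Major theorem has recently been obtained under finite variance, see~\cite{MPZ,BH}.

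In this paper we show that the answer is negative, and we find the exact boundary. Write $P_tY=E(Y|\cF_t)-E(Y|\cF_{t-1})$, so that $\sum_{k\ge0}E(P_0X_k)^2=EX_0^2$ for a regular sequence. We prove that, at almost every frequency, every regular sequence satisfies
\begin{equation}\label{eq-rate}
\big(E\,S_n^*(\theta)^2\big)^{1/2}=o(\sqrt n\,\log\log n),
\end{equation}
and that \eqref{eq-IP} holds at almost every frequency if
\begin{equation}\label{eq-weyl}
\sum_{k\ge3}(\log\log k)^2\,E(P_0X_k)^2<\infty .
\end{equation}
In neither statement can $\log\log$ be replaced by a function of smaller order.

The counterexample rests on an observation of Cohen and Lindner~\cite{CL} about the process
\begin{equation}\label{eq-ma}
X_t=\int_\bR f(t-s)\,dL_s,\qquad t\in\bZ,
\end{equation}
where $L$ is a two sided L\'evy process with mean zero and finite variance and $f\in L^2(\bR)$. They found that this sequence is in general not a moving average with i.i.d.\ noise. A jump of $L$ at time $j-u$, with $j\in\bZ$ and $u\in[0,1)$, is filtered by the sequence $(f(u+k))_{k\in\bZ}$, which depends on the {\it phase} $u$. The autocovariances average over the phase, but the fourth cumulant records each phase separately, through periodisations such as
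\begin{equation}\label{eq-H}
H(u)=\sum_{k\in\bZ}f(u+k)^2 .
\end{equation}
In~\cite{CL} this produces a correction to Bartlett's formula. We use it in two ways. If $H$ is sufficiently integrable, the contribution of the jumps is harmless and \eqref{eq-IP} follows. Without that restriction, we can store in the phase a random filter which is white on average, but whose realisations have large partial Fourier sums. Brownian motion sees only the average. Any other L\'evy process displays the realisations.

Section~\ref{S-2} treats moving averages under the integrability condition on $H$. In Section~\ref{S-3} we prove \eqref{eq-rate} and the sufficiency of \eqref{eq-weyl} for general regular sequences. Section~\ref{S-4} contains the counterexample, which shows that both results are sharp, and Section~\ref{S-6} transfers it to linear processes and to sequences with values $\pm1$.

In what follows $L$ is a non-zero L\'evy process with $EL_1=0$ and $\sigma^2=EL_1^2<\infty$. If $f$ vanishes on $(-\infty,0)$, then \eqref{eq-ma} is regular for the filtration of the increments of $L$, and
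\begin{equation}\label{eq-proj}
E(P_0X_k)^2=\sigma^2\int_k^{k+1}f(s)^2\,ds .
\end{equation}
We write $\|\cdot\|$ for the norm of $L^2(P)$, and $S_n(Y;\theta)$, $S_n^*(Y;\theta)$ when $X$ is replaced by another sequence $Y$. The letters $C,c$ denote positive constants, which are absolute in Section~\ref{S-3}.

We regard $\bT$ as a circle with normalised Lebesgue measure $\mu$, and identify $g\in L^1(\bT)$ with the measure $g\,d\mu$. The Fej\'er kernel is $\Phi_n(\theta)=n^{-1}|\sum_{t=1}^ne^{it\theta}|^2$. For a finite measure $F$ let $\cM F(\theta)=\sup_{Q\ni\theta}F(Q)/\mu(Q)$, the supremum being over arcs. We shall use the classical facts (see~\cite{Zygmund})
\begin{equation}\label{eq-HL}
\mu\{\cM F>y\}\le CF(\bT)/y,\qquad \Phi_n*F\le C\cM F,\qquad \Phi_n*g\to g\ \mbox{ a.e.}
\end{equation}
The spectral measure $F$ of $X$ is normalised by $EX_tX_0=\int e^{it\lambda}F(d\lambda)$, so that $\|S_n(\theta)\|^2=n\,(\Phi_n*F)(\theta)$.

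\section{The invariance principle for L\'evy driven moving averages}\label{S-2}

We begin with the case in which the jumps do no harm. For $f\in L^2(\bR)$ put
\[
\widehat f_u(\theta)=\sum_{k\in\bZ}f(u+k)e^{ik\theta},\qquad g_f(\theta)=\sigma^2\int_0^1|\widehat f_u(\theta)|^2\,du,
\]
where the series converges in $L^2([0,1)\times\bT)$.

\begin{theorem}\label{thm-levy}
Let $X$ be given by \eqref{eq-ma}. Suppose that $L$ is a Brownian motion, or that for some $p>2$ we have $E|L_1|^p<\infty$ and $H\in L^{p/2}([0,1])$. Then \eqref{eq-IP} holds for almost every $\theta$, with $g=g_f$.
\end{theorem}

\begin{proof}
We have $S_n(\theta)=\int\phi_n\,dL$ with $\phi_n(s)=\sum_{t=1}^nf(t-s)e^{it\theta}$. For almost every phase $u$, Parseval's identity and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq-phase}
\sum_{j\in\bZ}|\phi_n(j-u)|^2=n\,(\Phi_n*|\widehat f_u|^2)(\theta),\qquad \sup_{j}|\phi_n(j-u)|^2\le nH(u).
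\end{equation}
In particular $\|S_n(\theta)\|^2=n(\Phi_n*g_f)(\theta)$.

We first prove tightness. Kunita's inequality (\cite{Applebaum}, Theorem~4.4.23) yields
\[
E\Big|\int\phi\,dL\Big|^p\le C\Big(\int|\phi|^2\Big)^{p/2}+C\int|\phi|^p ,
\]
with $C$ depending on $p$ and $L$. For Brownian motion we take $p=4$, and the last term is absent. Otherwise \eqref{eq-phase} gives
\[
\int|\phi_n|^p\le n^{p/2}(\Phi_n*\widetilde g)(\theta),\qquad\mbox{where}\quad \widetilde g=\int_0^1H(u)^{p/2-1}|\widehat f_u|^2\,du .
\]
Since $\int\widetilde g\,d\mu=\int_0^1H^{p/2}<\infty$, it follows from \eqref{eq-HL} and stationarity that for almost every $\theta$ there is $C(\theta)$ with $E|S_k(\theta)-S_l(\theta)|^p\le C(\theta)|k-l|^{p/2}$ for all $k,l$. By Kolmogorov's criterion the polygonal versions of the processes in \eqref{eq-IP} are tight in $C([0,1],\bC)$.

For the finite dimensional distributions we truncate the kernel, as in~\cite{CL}. Let $X^{(m)}$ be the process with kernel $f_m=f\mathbf 1_{[-m,m)}$. Comparing kernels, which agree outside $O(m)$ unit intervals, we obtain
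\[
\sup_k\Big\|S_k(X^{(m)};\theta)-\sum_{j=1}^ke^{ij\theta}\xi_j\Big\|<\infty,\qquad \xi_j=\int_{j-1}^j\widehat{(f_m)}_{j-s}(\theta)\,dL_s .
\]
The $\xi_j$ are i.i.d.\ with $\|\xi_j\|^2=g_{f_m}(\theta)$. For $\theta\notin\{0,\pi\}$ the sums $\sum_{j\le k}e^{2ij\theta}$ are bounded, so Lindeberg's theorem gives the finite dimensional version of \eqref{eq-IP} for $X^{(m)}$, with $g=g_{f_m}$. Further, $n^{-1}\|S_n(X-X^{(m)};\theta)\|^2\to g_{f-f_m}(\theta)$ almost everywhere. As $\int g_{f-f_m}d\mu\to0$, along some subsequence of $m$ we have $g_{f-f_m}\to0$, and hence $g_{f_m}\to g_f$, almost everywhere. Theorem~3.2 of Billingsley~\cite{Billingsley} completes the proof.
\end{proof}

\begin{remark}
For $p=4$ the assumption on $H$ is the one made in Proposition~3.1 of~\cite{CL}, and the moment inequality follows from the fourth moment formula in their Lemma~3.2. The function $H$ is bounded for fractional L\'evy noises with memory parameter in $(0,1/2)$. We shall see in Section~\ref{S-4} that the assumption on $H$ cannot be replaced by $f\in L^p(\bR)$ for all $p\in[2,\infty)$.
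\end{remark}

\section{Growth of the maximal Fourier transform}\label{S-3}

We now turn to general sequences. The Carleson--Hunt theorem~\cite{Carleson,Hunt68} states that $\psi\mapsto\sup_k|\sum_{t\le k}\widehat\psi(t)e^{it\theta}|$ is bounded on $L^2(\bT)$. With Fubini's theorem it gives
\begin{equation}\label{eq-CH}
\int\|S_n^*(\theta)\|^2\,\mu(d\theta)\le Cn\|X_0\|^2 .
\end{equation}
To treat all $n$ at the same frequency we need an exponential form of this bound. It is modelled on Hunt's estimate for the conjugate function~\cite{Hunt72}, and the proof uses the oscillation estimate for the Carleson operator from Rubio de Francia, Ruiz and Torrea~\cite{RRT}.

\begin{proposition}\label{prop-exp}
Let $X$ be a real weakly stationary sequence with spectral measure $F$. Then for all $n\ge1$ and $a,y>0$,
\[
\mu\big\{\theta:\ \cM F(\theta)\le a^2,\ \|S_n^*(\theta)\|>ya\sqrt n\big\}\le Ce^{-cy}.
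\]
\end{proposition}

\begin{proof}
Put $\mathcal E=\{\cM F\le a^2\}$. We may assume $\mathcal E\ne\emptyset$, so that $\|X_0\|^2=F(\bT)\le a^2$. Let $\psi=n^{-1/2}S_n$ and $\rho(\theta)=\|\psi(\theta)\|^2=(\Phi_n*F)(\theta)$. If $Q\ni\theta$ is an arc of length $|Q|$ and $\delta=\max(|Q|,1/n)$, then the average of $\Phi_n(\cdot-x)$ over $Q$ is at most $C\delta^{-1}(1+|\theta-x|/\delta)^{-2}$. Integrating in $F(dx)$ gives
\begin{equation}\label{eq-Mrho}
\cM\rho\le C\cM F\le Ca^2\quad\mbox{on }\mathcal E .
\end{equation}

Let $\cH$ be the conjugate function operator, with kernel $\cot((\theta-\lambda)/2)$ with respect to $\mu$. For a random function $\chi\in L^2(\mu\otimes P)$ define
\[
\cC\chi(\theta)=\Big\|\max_{1\le k\le n}\big|\cH(e^{-ik\,\cdot}\chi)(\theta)\big|\Big\| .
\]
Then $|\cC\chi-\cC\chi'|\le\cC(\chi-\chi')$, and the Carleson--Hunt theorem gives $\int(\cC\chi)^2d\mu\le C\int\|\chi\|^2d\mu$. Put $V=\cC\psi$. From
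\[
2S_k(\theta)=S_n(\theta)+X_ke^{ik\theta}-ie^{ik\theta}\,\cH(e^{-ik\,\cdot}S_n)(\theta)
\]
and $\|\max_{k\le n}|X_k|\|\le a\sqrt n$ we get
\begin{equation}\label{eq-V}
n^{-1/2}\|S_n^*\|\le Ca+V\quad\mbox{on }\mathcal E,\qquad\mbox{and also}\quad \int V\,d\mu\le Ca .
\end{equation}

Let $Q$ be an arc containing a point $\theta_0\in\mathcal E$, and let $Q^*$ be the concentric arc of three times its length (or $\bT$). Write $\psi=\psi_1+\psi_2$ with $\psi_1=\psi\mathbf 1_{Q^*}$. By \eqref{eq-Mrho},
\[
\frac1{\mu(Q)}\int_Q\cC\psi_1\,d\mu\le\Big(\frac C{\mu(Q)}\int_{Q^*}\rho\,d\mu\Big)^{1/2}\le Ca .
\]
For $\theta,\theta'\in Q$ and $\lambda\notin Q^*$, the kernels of $\cH$ at $\theta$ and at $\theta'$ differ by at most $C|Q|\,|\lambda-\theta_0|^{-2}$. The modulations do not change $|\psi_2|$, so Minkowski's inequality gives
\[
|\cC\psi_2(\theta)-\cC\psi_2(\theta')|\le C\int_{\bT\setminus Q^*}\frac{|Q|\sqrt{\rho(\lambda)}}{|\lambda-\theta_0|^2}\,\mu(d\lambda)\le C\sqrt{\cM\rho(\theta_0)}\le Ca .
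\]
Writing $V_Q$ for the average of $V$ over $Q$, we conclude that there is an absolute constant $C_1$ with
\[
\frac1{\mu(Q)}\int_Q|V-V_Q|\,d\mu\le b:=C_1a\quad\mbox{for every arc $Q$ which meets }\mathcal E .
\]

We finish with the stopping time argument of John and Nirenberg~\cite{JN}. In a dyadic arc $Q$ meeting $\mathcal E$, select the maximal dyadic subarcs $Q'$ on which the average of $|V-V_Q|$ exceeds $2b$. Their total measure is at most $\mu(Q)/2$, they satisfy $|V_{Q'}-V_Q|\le4b$, and $|V-V_Q|\le2b$ almost everywhere on the rest of $Q$. Discard the $Q'$ which miss $\mathcal E$ and repeat the step in the others, starting from $Q=\bT$. After $k$ steps we obtain $\mu\{\theta\in\mathcal E:|V-V_\bT|>4kb\}\le2^{-k}$. Together with \eqref{eq-V} this is the claim.
\end{proof}

For sequences of finite memory, all large $n$ are controlled by a single one. This comes from Gordin's martingale decomposition~\cite{Gordin}.

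\begin{lemma}\label{lem-finite}
Let $Y$ be regular with $E(Y_0|\cF_{-m})=0$ for some $m\ge1$. Then $Y$ satisfies \eqref{eq-IP} for all but countably many $\theta$, and
\[
\int\sup_{n\ge m}n^{-1}\|S_n^*(Y;\theta)\|^2\,\mu(d\theta)\le C\|Y_0\|^2 .
\]
\end{lemma}

\begin{proof}
Put
\[
D_t=\sum_{l=0}^{m-1}e^{il\theta}P_tY_{t+l},\quad W_t=\sum_{l=1}^{m-1}e^{il\theta}E(Y_{t+l}|\cF_t),\quad A_k=\sum_{t=1}^ke^{it\theta}D_t .
\]
Then $A$ is a martingale and $D_t=Y_t+W_t-e^{-i\theta}W_{t-1}$, whence
\begin{equation}\label{eq-gordin}
S_k(Y;\theta)=A_k+W_0-e^{ik\theta}W_k .
\end{equation}
By stationarity, $n^{-1/2}\max_{k\le n}(|W_k|+|D_k|)\to0$ in $L^2(P)$. By the mean ergodic theorem, $n^{-1}\sum_{t\le n}|D_t|^2\to\|D_0\|^2$ in $L^1(P)$, and $n^{-1}\sum_{t\le n}e^{2it\theta}D_t^2\to0$ unless $e^{-2i\theta}$ is one of the countably many eigenvalues of $T$. The martingale functional central limit theorem (\cite{EK}, Theorem~7.1.4) now gives \eqref{eq-IP}.

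Let $n\ge m$. Covering $\{0,\dots,n\}$ by at most $2n/m$ translates of $\{0,\dots,m\}$, and then using \eqref{eq-gordin} and Doob's inequality, we find
\[
\frac{\|\max_{0\le k\le n}|W_k|\|}{\sqrt{2n}}\le\frac{\|\max_{0\le k\le m}|W_k|\|}{\sqrt m}\le\frac{\|W_0\|+\|S_m^*(Y;\theta)\|}{\sqrt m}+2\|D_0\| .
\]
By \eqref{eq-gordin} again, $n^{-1/2}\|S_n^*(Y;\theta)\|$ is at most a constant times the right hand side, which does not depend on $n$. It remains to note that $\int\|D_0\|^2d\mu=\|Y_0\|^2$ and $\int\|W_0\|^2d\mu\le m\|Y_0\|^2$, and to apply \eqref{eq-CH}.
\end{proof}

\begin{theorem}\label{thm-upper}
(a) Let $X$ be a real weakly stationary sequence with spectral measure $F$. Then for almost every $\theta$,
\[
\limsup_{n\to\infty}\frac{\|S_n^*(\theta)\|}{\sqrt n\,\log\log n}\le C\sqrt{\cM F(\theta)}<\infty .
\]
(b) If $X$ is regular, then \eqref{eq-rate} holds for almost every $\theta$.\\
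(c) If $X$ is regular and satisfies \eqref{eq-weyl}, then the invariance principle \eqref{eq-IP} holds for almost every $\theta$.
\end{theorem}

\begin{proof}
(a) Apply Proposition~\ref{prop-exp} with $n=2^j$ and $y=(2/c)\log j$. By the Borel--Cantelli lemma and the monotonicity of $S_n^*$ in $n$, the upper limit is at most $Ca$ almost everywhere on $\{\cM F\le a^2\}$. Now let $a$ run through the positive rationals.

(b) Let $F_m$ be the spectral measure of $(E(X_t|\cF_{t-m}))_t$. By Lemma~\ref{lem-finite}, the sequence $X_t-E(X_t|\cF_{t-m})$ does not contribute to the upper limit in (a). Hence that limit is at most $C\sqrt{\cM F_m}$ almost everywhere, for every $m$. Regularity gives $F_m(\bT)\to0$, so $\cM F_m\to0$ in measure by \eqref{eq-HL}.

(c) Put $m_0=0$ and $m_r=\lceil\exp(\exp(2^r))\rceil$ for $r\ge1$, and define
\[
Z^r_t=E(X_t|\cF_{t-m_r}),\qquad Y^r_t=Z^{r-1}_t-Z^r_t .
\]
Since $\|Y_0^r\|^2=\sum_{m_{r-1}\le k<m_r}\|P_0X_k\|^2$ and $\|Z_0^r\|^2=\sum_{s>r}\|Y_0^s\|^2$, condition \eqref{eq-weyl} implies
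\begin{equation}\label{eq-sums}
\sum_r4^r\|Z_0^r\|^2<\infty,\qquad\sum_r\|Y^r_0\|<\infty .
\end{equation}
Set
\[
\Lambda_r(\theta)=\sup_{n\ge m_r}\frac{\|S_n^*(Y^r;\theta)\|}{\sqrt n},\qquad\Gamma_r(\theta)=\max_{n\le m_{r+1}}\frac{\|S_n^*(Z^r;\theta)\|}{\sqrt n}.
\]
By Lemma~\ref{lem-finite} and \eqref{eq-sums}, $\sum_r\Lambda_r<\infty$ almost everywhere.

Next fix $\varepsilon>0$. Apply Proposition~\ref{prop-exp} to $Z^r$, with $a=\varepsilon2^{-r}$ and $y=3\cdot2^r/c$, for each power of two $n\le2m_{r+1}$. There are at most $C\exp(2^{r+1})$ such powers. With \eqref{eq-HL} this gives
\[
\mu\{\Gamma_r>6\varepsilon/c\}\le C\varepsilon^{-2}4^r\|Z^r_0\|^2+C\exp(-2^r),
\]
which is summable in $r$. Hence $\Gamma_r\to0$ almost everywhere.

If $q<r$ and $m_r\le n<m_{r+1}$, then $Z^q=Y^{q+1}+\dots+Y^r+Z^r$ shows that $n^{-1/2}\|S_n^*(Z^q;\theta)\|\le\sum_{s>q}\Lambda_s(\theta)+\Gamma_r(\theta)$. Therefore
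\[
\lim_{q\to\infty}\limsup_{n\to\infty}n^{-1/2}\|S_n^*(Z^q;\theta)\|=0\quad\mbox{for almost every }\theta .
\]
By Lemma~\ref{lem-finite}, $X-Z^q$ satisfies \eqref{eq-IP}, and the last display shows that its limiting variance tends to $g(\theta)$ as $q\to\infty$. We conclude by Theorem~3.2 of~\cite{Billingsley}.
\end{proof}

\section{Failure of the invariance principle}\label{S-4}

We first construct a covariance matrix which looks white to the complete Fourier sum, but has a large partial sum on a short arc of frequencies. Its main ingredient is the polynomial from Fej\'er's example of a divergent Fourier series. Throughout, $M=6q^2$ with an integer $q\ge2$.

\begin{lemma}\label{lem-matrix}
There are a real positive semidefinite matrix $R=(R_{st})_{0\le s,t<M}$ with unit diagonal and an interval of integers $J\subset[0,M)$ such that
\begin{align}
\sum_{0\le s,t<M}R_{st}e^{i(s-t)\theta}&=M&&\mbox{for all }\theta,\label{eq-flat}\\
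\sum_{s,t\in J}R_{st}e^{i(s-t)\theta}&\ge\kappa^2M\log^2M&&\mbox{for }\theta\in[0,2\pi/M),\label{eq-peak}
\end{align}
where $\kappa>0$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $m=q^2$. Define $\alpha\in\bR^M$ by $\alpha_{m+t}=q/(8t)$ for $q<|t|\le m$, all other entries being zero, and put $\widehat\alpha(\theta)=\sum_t\alpha_te^{it\theta}$. The partial sums of $\sum_{t\ge1}t^{-1}\sin t\theta$ are bounded by $2$ in modulus, so $|\widehat\alpha|^2\le m$. By the Fej\'er--Riesz theorem there are real $\beta_0,\dots,\beta_{2m}$ with $|\widehat\beta|^2=m-|\widehat\alpha|^2$. In particular $\sum\beta_t^2\le m$. Let $\beta^{(k)}\in\bR^M$ be $\beta$ shifted by $k$ places, and set
\[
R^0=\frac12\,\alpha\alpha'+\frac1{2m}\sum_{k=0}^{m-1}\beta^{(k)}(\beta^{(k)})',
\]
where the prime denotes transposition. The diagonal entries of $R^0$ are at most $1/128+1/2$, and $\sum_{s,t}R^0_{st}e^{i(s-t)\theta}=m/2$. Let $R$ arise from $R^0$ by raising all diagonal entries to $1$. Then $R-R^0$ is a nonnegative diagonal matrix. The left side of \eqref{eq-flat} is thus constant, and so equals the trace $M$.

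Take $J=\{m+1,\dots,2m\}$. For $\theta\in[0,2\pi/M)$ and $1\le t\le m$ we have $\cos t\theta\ge1/2$, hence
\[
\Big|\sum_{t\in J}\alpha_te^{it\theta}\Big|\ge\frac q{16}\sum_{q<t\le q^2}\frac1t\ge\frac{q\log q}{32}.
\]
Since $R-\frac12\alpha\alpha'$ is positive semidefinite, \eqref{eq-peak} follows.
\end{proof}

Because the diagonal and \eqref{eq-flat} are normalised exactly, tensor powers of $R$ lose nothing. Each factor serves a new set of frequencies on a new time scale, with no increase of variance. Put $K=M^2$ and $N=M^K$, and write $t=\sum_{j=0}^{K-1}t_jM^j$ in base $M$ for $0\le t<N$. The numbers $n=M^\ell$, $1\le\ell\le K$, will be called {\it scales}. For such $n$ and $0\le l<N/n$, let
\[
I_{n,l}=\{t:\ ln\le t<(l+1)n,\ t_{\ell-1}\in J\},
\]
which is an interval of integers.

\begin{lemma}\label{lem-tensor}
There are a centred real Gaussian vector $(G_t)_{0\le t<N}$, a set $\Theta\subset\bT$ with $\mu(\Theta)\ge1-e^{-M}$, and a measurable choice of a scale $n(\theta)$ for $\theta\in\Theta$, with the following properties.\\
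(a) $EG_t^2=1$ for all $t$, and $\sum_tEG_tG_{t+h}=0$ for all $h\ne0$, where $G_t=0$ outside $[0,N)$.\\
(b) For $\theta\in\Theta$, $n=n(\theta)$, $0\le l<N/n$ and $\delta>0$,
\[
P\Big(\Big|\sum_{t\in I_{n,l}}G_te^{it\theta}\Big|\le\delta\kappa\sqrt n\log M\Big)\le2\delta .
\]
\end{lemma}

\begin{proof}
Let $G$ have covariance $EG_sG_t=\prod_jR_{s_jt_j}$. Then $EG_t^2=1$. Applying \eqref{eq-flat} at the frequencies $M^j\theta$ gives $E|\sum_tG_te^{it\theta}|^2=N$ for all $\theta$, which proves (a).

Let $\Theta$ be the set of $\theta$ for which one of the first $K$ digits of $\theta/2\pi$ in base $M$ is zero. Its complement has measure $(1-1/M)^K\le e^{-M}$. If the first zero digit is the $\ell$-th, put $n(\theta)=M^\ell$. Then $M^{\ell-1}\theta\in[0,2\pi/M)$ modulo $2\pi$. On $I_{n,l}$ the digits $t_0,\dots,t_{\ell-2}$ are free, $t_{\ell-1}$ runs through $J$, and the higher digits are fixed. By \eqref{eq-flat}, \eqref{eq-peak} and the unit diagonal, respectively,
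\[
E\Big|\sum_{t\in I_{n,l}}G_te^{it\theta}\Big|^2\ge M^{\ell-1}\cdot\kappa^2M\log^2M\cdot1=\kappa^2n\log^2M .
\]
The real or the imaginary part of the sum is a centred normal variable with at least half of this variance, which gives (b).
\end{proof}

To rule out cancellation between different jumps we use Kleitman's form of the Littlewood--Offord inequality~\cite{Kleitman}, valid in any normed space (\cite{Bollobas}, \S4). If $y_1,\dots,y_k$ have norm at least $h$ and $\epsilon_1,\dots,\epsilon_k$ are independent uniform signs, then for every vector $z$,
\begin{equation}\label{eq-kleitman}
P\Big(\Big|z+\sum_{j=1}^k\epsilon_jy_j\Big|<h\Big)\le2^{-k}\binom k{\lfloor k/2\rfloor}\le(k+1)^{-1/2}.
\end{equation}

\begin{theorem}\label{thm-counter}
Let $(c_n)_{n\ge1}$ and $(w_n)_{n\ge1}$ be nondecreasing sequences in $[1,\infty)$ with $c_nw_n=o(\log\log n)$. Then there is a kernel $f$, vanishing on $(-\infty,0)$ and belonging to $L^p(\bR)$ for all $p\in[2,\infty)$, such that the regular sequence \eqref{eq-ma} has the following properties.\\
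(a) For every $L$, the variables $X_t$, $t\in\bZ$, are uncorrelated, and
\[
\sum_{k\ge1}w_k^2\,E(P_0X_k)^2<\infty .
\]
(b) For almost every $\theta$ there are integers $k_r\to\infty$ such that, for every $L$ which is not a Brownian motion,
\[
\frac{S^*_{k_r}(\theta)}{c_{k_r}\sqrt{k_r}}\to\infty\quad\mbox{in probability as }r\to\infty .
\]
\end{theorem}

\begin{proof}
For $N=M^{M^2}$ we have $\log\log(2N)\le3\log M$. We can therefore choose $M_1<M_2<\cdots$, of the form $6q^2$, such that the corresponding $N_r$ satisfy
\[
c_{2N_r}w_{2N_r}\le r^{-3}\log M_r,\qquad\sum_rr/N_r<1 .
\]
Put $\varepsilon_r=r\,c_{2N_r}/\log M_r$, so that $\varepsilon_rw_{2N_r}\le r^{-2}$. Let $G^{(r)}$, $\Theta_r$, $n_r(\cdot)$ and $I^{(r)}_{n,l}$ be the objects of Lemma~\ref{lem-tensor} for $M=M_r$. Choose disjoint intervals of phases $U_r\subset[0,1)$ of length $r/N_r$. Realise $G^{(r)}$ as a Borel function on $U_r$, equipped with normalised Lebesgue measure. Define
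\begin{equation}\label{eq-kernel}
f(t+u)=\varepsilon_rG_t^{(r)}(u),\qquad u\in U_r,\quad t\in\{0,\dots,N_r-1\},\quad r\ge1,
\end{equation}
and $f=0$ elsewhere. Then $\int|f|^p=E|G_0|^p\sum_rr\varepsilon_r^p<\infty$ for $p\ge2$, where $G_0$ is standard normal.

(a) For an integer $h\ne0$, Lemma~\ref{lem-tensor}(a) gives
\[
EX_0X_h=\sigma^2\int f(s)f(s+h)\,ds=\sigma^2\sum_r\varepsilon_r^2\,\frac r{N_r}\sum_tEG_t^{(r)}G^{(r)}_{t+h}=0 .
\]
By \eqref{eq-proj}, the weighted sum is at most $\sigma^2\sum_rr\varepsilon_r^2w_{N_r}^2\le\sigma^2\sum_rr^{-3}$.

(b) By the Borel--Cantelli lemma, almost every $\theta$ lies in $\Theta_r$ for all large $r$. Fix such $\theta$ and $r$, and write $n=n_r(\theta)$ and $k_r=2n$. Then $2M_r\le k_r\le2N_r$. Since $L$ is not a Brownian motion, its L\'evy measure $\nu$ satisfies $\nu_0:=\nu\{|x|>x_0\}>0$ for some $x_0>0$.

We work in $\bC^{2n}$ with the maximum norm $|\cdot|_\infty$. The vector $\mathbf S=(S_k(\theta))_{k\le2n}$ equals $\int\mathbf y(s)\,dL_s$, where
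\[
\mathbf y(s)=\Big(\sum_{t=1}^kf(t-s)e^{it\theta}\Big)_{k\le2n}.
\]
For each of the $N_r$ integers $j\in(n-N_r,n]$ there is exactly one $l\in[0,N_r/n)$ with $1\le j+ln\le n$, and then $j+I^{(r)}_{n,l}\subset[1,2n]$. If $s=j-u$ with $u\in U_r$, then the sum of $f(t-s)e^{it\theta}$ over this interval is
\[
\varepsilon_re^{ij\theta}\sum_{t\in I^{(r)}_{n,l}}G_t^{(r)}(u)e^{it\theta},
\]
and its modulus is at most $2|\mathbf y(s)|_\infty$. By Lemma~\ref{lem-tensor}(b) with $\delta=1/4$, we get
\[
|\mathbf y(j-u)|_\infty\ge\tfrac18\kappa\,\varepsilon_r\sqrt n\log M_r=\tfrac18\kappa\,r\,c_{2N_r}\sqrt n
\]
for at least half of the phases $u\in U_r$. So this inequality holds on a bounded Borel set $B$ of times $s$, of Lebesgue measure at least $r/2$. Put $h_r=x_0\kappa\,r\,c_{2N_r}\sqrt n/8$.

Let $\widetilde L$ be an independent copy of $L$, with corresponding vector $\widetilde{\mathbf S}$. The process $L-\widetilde L$ is a symmetric L\'evy process. The number $\mathcal N$ of its jumps which occur in $B$ and exceed $x_0$ in modulus is Poisson, with mean at least $r\nu_0$. Each of them adds to $\mathbf S-\widetilde{\mathbf S}$ a vector of norm at least $h_r$. By the L\'evy--It\^o decomposition, given their times and moduli and the remaining part of $L-\widetilde L$, their signs are independent and uniform. Hence \eqref{eq-kleitman} gives
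\[
P\big(S^*_{2n}(\theta)<h_r/2\big)^2\le P\big(|\mathbf S-\widetilde{\mathbf S}|_\infty<h_r\big)\le E(\mathcal N+1)^{-1/2},
\]
which tends to $0$ as $r\to\infty$. Finally, $h_r/(c_{k_r}\sqrt{k_r})\ge x_0\kappa r/(8\sqrt2)\to\infty$.
\end{proof}

\begin{corollary}\label{cor-main}
(a) There is a regular sequence of uncorrelated variables, with finite moments of all orders, such that for almost every $\theta$ the invariance principle \eqref{eq-IP} fails and
\[
\limsup_{n\to\infty}\frac{|S_n(\theta)|}{\sqrt{n\log\log n}}=\infty\quad\mbox{almost surely.}
\]
(b) Theorem~\ref{thm-upper}(b) becomes false if $\log\log n$ in \eqref{eq-rate} is replaced by a sequence of smaller order, even for convergence in probability.\\
(c) Theorem~\ref{thm-upper}(c) becomes false if $(\log\log k)^2$ in \eqref{eq-weyl} is replaced by weights of smaller order.\\
(d) The process \eqref{eq-ma} satisfies \eqref{eq-IP} at almost every frequency for every $f\in L^2(\bR)$ if and only if $L$ is a Brownian motion.
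\end{corollary}

\begin{proof}
If \eqref{eq-IP} holds, then $n^{-1/2}S_n^*(\theta)$ is tight, which Theorem~\ref{thm-counter}(b) excludes. For (a), take a compensated Poisson process $L$, $w_n=1$ and $c_n=(\log\log(n+16))^{1/2}$. All moments are finite by Kunita's inequality. Divergence in probability along $k_r$ implies almost sure divergence along a subsequence, and this gives the upper limit. A sequence which is $o(\log\log n)$ has a nondecreasing majorant in $[1,\infty)$ with the same property. So (b) follows by taking $w_n=1$, and (c) by taking $c_n=1$. For (d), combine Theorems~\ref{thm-levy} and~\ref{thm-counter}.
\end{proof}

\begin{remark}
If $L$ is a Brownian motion, the kernel \eqref{eq-kernel} produces i.i.d.\ normal variables. The failure is therefore invisible in the autocovariances and is due entirely to the jumps. There is no conflict with the averaged invariance principle of~\cite{PW}. Each scale of $G^{(r)}$ is used only on a set of frequencies of measure at most $1/M_r$, but almost every frequency belongs to infinitely many of these sets.
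\end{remark}

\begin{remark}
Condition \eqref{eq-weyl} is sharp for \eqref{eq-IP}. We do not determine the optimal weights for the law of the iterated logarithm or for the quenched invariance principle.
\end{remark}

\section{An application to linear processes and binary sequences}\label{S-6}

One might hope that linearity or boundedness of $X$ restores the invariance principle. We show that neither does. For this we fix a bounded realisation of the Gaussian vector of Section~\ref{S-4}.

\begin{lemma}\label{lem-det}
Let $y>0$ and $\eta\in(0,1)$. For all sufficiently large $M$ there are $x\in[-1,1]^N$ and a set $\Theta'\subset\Theta$ with $\mu(\Theta')\ge1-\eta$ such that, for $\theta\in\Theta'$ and $n=n(\theta)$,
\begin{equation}\label{eq-good}
\Big|\sum_{t\in I_{n,l}}x_te^{it\theta}\Big|\ge y\sqrt n
\end{equation}
holds for a proportion at least $1-\eta$ of the indices $l\in[0,N/n)$.
\end{lemma}

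\begin{proof}
Put $\tau=4\sqrt{\log M}$, $E_t=G_t\mathbf 1_{\{|G_t|>\tau\}}$ and $x_t=(G_t-E_t)/\tau$. Then $\|E_t\|^2\le CM^{-7}$. Draw $\theta$ from $\mu$, independently of $G$, and if $\theta\in\Theta$ draw $l$ uniformly from $[0,N/n(\theta))$. By Parseval's identity, Chebyshev's inequality and a union bound over the $M^2$ scales, the event $|\sum_{t\in I_{n,l}}E_te^{it\theta}|>\sqrt n$ has probability at most $CM^{-5}$. Take $\delta=\eta^2/4$ in Lemma~\ref{lem-tensor}(b). For large $M$ we have $(\delta\kappa\log M-1)/\tau\ge y$. The probability that $\theta\notin\Theta$ or that \eqref{eq-good} fails is then at most $e^{-M}+\eta^2/2+CM^{-5}\le\eta^2$. By Fubini's theorem the same bound holds for some fixed realisation of $G$. Markov's inequality in $\theta$ gives the claim.
\end{proof}

\begin{proposition}\label{prop-examples}
For each of the following kinds of regular sequences there is an example for which $(n^{-1/2}S_n^*(\theta))_{n\ge1}$ is not tight for almost every $\theta$:\\
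(a) a linear process $X_t=\sum_{j\ge0}a_jZ_{t-j}$, with $\sum a_j^2<\infty$ and i.i.d.\ symmetric $Z_t$ of finite variance;\\
(b) a sequence with values in $\{-1,1\}$ which is a function of the present and past of an i.i.d.\ sequence.
\end{proposition}

\begin{proof}
Let $x^{(r)}\in[-1,1]^{N_r}$ and $\Theta'_r$ be given by Lemma~\ref{lem-det} with $y=8^r$ and $\eta=2^{-r}$. We may assume $N_{r+1}>4N_r$ and $\sum_rr/N_r<1$. Almost every $\theta$ lies in $\Theta_r'$ for all large $r$. Fix such $\theta$ and $r$, and let $n$ be the corresponding scale. Call $l$ {\it good} if it satisfies \eqref{eq-good}.

(a) Let $(a_j)$ be the concatenation of the vectors $2^{-r}N_r^{-1/2}x^{(r)}$, $r\ge1$. Let $Z_0$ take each of the two values $\pm2^{-r}\sqrt{N_r}$ with probability $r/(2N_r)$, $r\ge1$, and the value $0$ otherwise. Then $\sum a_j^2\le\sum4^{-r}$ and $EZ_0^2=\sum r4^{-r}$.

As in the proof of Theorem~\ref{thm-counter}, there are at least $N_r/2$ indices $j$ for which the response $(a_{t-j})_t$ to $Z_j$ contains a good interval of $x^{(r)}$ within the window $1\le t\le2n$. If $|Z_j|=2^{-r}\sqrt{N_r}$ for such a $j$, then $Z_j$ adds to $(S_k(\theta))_{k\le2n}$ a vector of maximum norm at least $\frac124^{-r}8^r\sqrt n$. The number of $j$ for which this happens is binomial with mean at least $r/2$. Conditioning on all $|Z_j|$ and on the other signs, \eqref{eq-kleitman} gives $P(S^*_{2n}(\theta)\ge2^{r-1}\sqrt n)\to1$.

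(b) Extend $x^{(r)}$ periodically, and put $p_r=2^{-r}/N_r$. Let $\xi_t^{(r)}$, for $t\in\bZ$ and $r\ge1$, be independent, equal to each of $\pm1$ with probability $p_r/2$ and to $0$ otherwise. Let $\tau_r(t)$ be the last time $s\le t$ with $\xi^{(r)}_s\ne0$, and define
\[
Y_t^{(r)}=\xi^{(r)}_{\tau_r(t)}\,x^{(r)}_{t-\tau_r(t)},\qquad Y_t=\sum_{r\ge1}2^{-r}Y_t^{(r)}\in[-1,1].
\]
With probability at least $1-2^{1-r}$, all $\xi^{(r)}_t$ with $1\le t\le2n$ vanish. In that case $Y^{(r)}_t=\pm x^{(r)}_{t+A}$ on this window, with a fixed sign, where $A=-\tau_r(0)$ is geometric. The window then contains a shifted copy of $I_{n,l}$, where $l$ is determined by $ln\in[A+1,A+n]$ modulo $N_r$. Each $l$ corresponds to $n$ residues of $A$ modulo $N_r$, and each residue has probability at most $p_r/(1-(1-p_r)^{N_r})\le2/N_r$. So $l$ is good with probability at least $1-2^{1-r}$, and
\[
P\big(S_{2n}^*(Y^{(r)};\theta)\ge\tfrac128^r\sqrt n\big)\ge1-2^{2-r}.
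\]
The sequence $Y^{(r)}$ is symmetric and independent of the other summands of $Y$. By the triangle inequality it follows that
\[
P\big(S^*_{2n}(Y;\theta)\ge\tfrac124^r\sqrt n\big)\ge\tfrac12(1-2^{2-r}).
\]

Finally let $V_t$ be i.i.d.\ uniform on $[-1,1]$ and independent of the $\xi$'s. Put $X_t=1$ if $V_t\le Y_t$, and $X_t=-1$ otherwise. Then $X$ is centred and of the required form. Given $Y$, the variables $X_t-Y_t$ are independent and centred with variance at most $1$, so $\|S_k^*(X-Y;\theta)\|\le2\sqrt k$ for all $k$ by Doob's inequality. Since $k^{-1/2}S_k^*(Y;\theta)$ is not tight, neither is $k^{-1/2}S_k^*(X;\theta)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Applebaum} D.~Applebaum. {\it L\'evy Processes and Stochastic Calculus}, 2nd ed. Cambridge University Press, 2009.

\bibitem{Barrera15} D.~Barrera. An example of non-quenched convergence in the conditional CLT for discrete Fourier transforms. {\it ALEA Lat. Am. J. Probab. Math. Stat.} 12, 2015.

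\bibitem{Barrera18} D.~Barrera. Quenched invariance principles for the discrete Fourier transforms of a stationary process. {\it Bernoulli} 24, 2018.

\bibitem{BP} D.~Barrera and M.~Peligrad. Quenched limit theorems for Fourier transforms and periodogram. {\it Bernoulli} 22, 2016.

\bibitem{BH} S.~Ben Hariz. A functional Breuer--Major theorem under finite variance, with application to the $R/S$ test for long memory. arXiv:2611.26793, 2026.

\bibitem{Billingsley} P.~Billingsley. {\it Convergence of Probability Measures}, 2nd ed. Wiley, 1999.

\bibitem{Bollobas} B.~Bollob\'as. {\it Combinatorics}. Cambridge University Press, 1986.

\bibitem{Carleson} L.~Carleson. On convergence and growth of partial sums of Fourier series. {\it Acta Math.} 116, 1966.

\bibitem{CL} S.~Cohen and A.~Lindner. A central limit theorem for the sample autocorrelations of a L\'evy driven continuous time moving average process. {\it J. Statist. Plann. Inference} 143, 2013.

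\bibitem{CMP} C.~Cuny, F.~Merlev\`ede and M.~Peligrad. Law of the iterated logarithm for the periodogram. {\it Stochastic Process. Appl.} 123, 2013.

\bibitem{EK} S.~N. Ethier and T.~G. Kurtz. {\it Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem{Gordin} M.~I. Gordin. The central limit theorem for stationary processes. {\it Soviet Math. Dokl.} 10, 1969.

\bibitem{Hunt68} R.~A. Hunt. On the convergence of Fourier series. In {\it Orthogonal Expansions and their Continuous Analogues}. Southern Illinois University Press, 1968.

\bibitem{Hunt72} R.~A. Hunt. An estimate of the conjugate function. {\it Studia Math.} 44, 1972.

\bibitem{JN} F.~John and L.~Nirenberg. On functions of bounded mean oscillation. {\it Comm. Pure Appl. Math.} 14, 1961.

\bibitem{Kleitman} D.~J. Kleitman. On a lemma of Littlewood and Offord on the distributions of linear combinations of vectors. {\it Adv. Math.} 5, 1970.

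\bibitem{MPZ} P.~Mansanarez, G.~Poly and G.~Zheng. Breuer--Major--Donsker invariance principle. arXiv:2607.11469, 2026.

\bibitem{PW} M.~Peligrad and W.~B. Wu. Central limit theorem for Fourier transforms of stationary processes. {\it Ann. Probab.} 38, 2010.

\bibitem{RRT} J.~L. Rubio de Francia, F.~J. Ruiz and J.~L. Torrea. Calder\'on--Zygmund theory for operator-valued kernels. {\it Adv. Math.} 62, 1986.

\bibitem{Wu} W.~B. Wu. Fourier transforms of stationary processes. {\it Proc. Amer. Math. Soc.} 133, 2005.

\bibitem{WW} W.~B. Wu and M.~Woodroofe. Martingale approximations for sums of stationary processes. {\it Ann. Probab.} 32, 2004.

\bibitem{Zygmund} A.~Zygmund. {\it Trigonometric Series}, 3rd ed. Cambridge University Press, 2002.

\end{thebibliography}

\end{document}
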